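\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fib}{Fib}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Gorenstein projective precovers]
{An elementary construction of Gorenstein projective precovers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a ring with a dualizing complex, a Gorenstein projective precover
of any module is built from a sequence of mapping cones.  This proves
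J\o rgensen's theorem using only textbook homological algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This note gives a short proof of J\o rgensen's theorem that the
Gorenstein projective modules are precovering over a ring with a
dualizing complex.  It covers both the commutative and the
non-commutative version, \cite[thms.\ 3.2 and 4.4]{J}.  I begin with the
terms in the statement.

A class $\mathsf{G}$ of modules is \emph{precovering} if every module
$M$ receives a homomorphism $G \to M$, with $G$ in $\mathsf{G}$, through
which all homomorphisms from modules in $\mathsf{G}$ to $M$ factor.

A complex $T$ of projective modules is \emph{totally acyclic} if $T$ is
exact and so is $\Hom(T,Q)$ for every projective module $Q$.  The
\emph{Gorenstein projective modules} are those isomorphic to
$\Coker(T^{-1} \to T^0) \cong \Ker(T^1 \to T^2)$ for such a $T$.

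The original proof shows that the totally acyclic complexes are
precovering in the homotopy category of projective modules.  It needs
that category to be compactly generated, and then applies Bousfield
localization.  Murfet and Salarian \cite{MS} extended the result, again
by localization, to commutative noetherian rings of finite Krull
dimension.  Bravo, Gillespie, and Hovey \cite{BGH} used transfinite
filtrations to reach right coherent rings whose flat left modules have
finite projective dimension, and Asadollahi, Dehghanpour, and Hafezi
\cite{ADH} gave a simpler proof of that result.  The short arguments of
Estrada, Iacob, Odaba\c{s}\i, and Yeomans \cite{EIO,EIY} start from the
existence of special Gorenstein flat precovers, which rests on
cardinality estimates and the small object argument.  \v{S}aroch and
\v{S}\v{t}ov\'{\i}\v{c}ek \cite{SS} give another route through complete
cotorsion pairs.

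The proof below uses no localization or representability theorem, no
cotorsion pairs, and no cardinality estimates or transfinite induction.
It does not assume that precovers of some other kind exist, and even the
bound on the projective dimension of flat modules is proved on the way.
It does use the dualizing complex, so it does not recover the later
extensions to rings without one.

The idea is to work with complexes of flat modules, since these are
closed under products.  Total acyclicity is detected by a homology
functor $h$ which respects such products.  One mapping cone kills all of
$h(X)$ without obstructing any map from a totally acyclic complex to
$X$.  Repeating this gives a tower whose maps are zero on $h$, so $h$
vanishes on its homotopy limit.  A finite resolution then replaces flat
modules by projective ones, and a cokernel is the precover.

Several ingredients have earlier sources.  Lemma \ref{lem:test} is due to
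J\o rgensen, see \cite{Jfd} and \cite[lem.\ 1.1]{J}; both its parts are
proved here from one formula, which goes back to Avramov and Foxby
\cite{AF}.  The passage from complexes to modules also follows \cite{J}.
Finite resolutions as in lemma \ref{lem:resolve} appear in
\cite[prop.\ 5]{EIO}.  The tower is dual to the one in Neeman's proof of
Brown representability \cite{N}, and such inverse towers were used by
Modoi \cite{M}.  Closest to proposition \ref{pro:tower} is the work of
Oppermann, Psaroudakis, and Stai \cite{OPS1,OPS2}, who obtain
approximations from duals of compact objects and also consider
Gorenstein projective modules.  My contribution is to run the tower on
flat complexes against one explicit character dual, where it needs no
theory of the homotopy category of projective modules.

\medskip
\noindent
{\em Notation.}
Complexes are indexed cohomologically, $\HH$ is total cohomology, and
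$[X,Y]$ is the group of homotopy classes of chain maps.  I write
$(-)^+ = \Hom_{\mathbb{Z}}(-,\mathbb{Q}/\mathbb{Z})$.  Unless otherwise
stated, modules are left $A$-modules, and $\Hom$ and $\otimes$ are taken
over $A$.  Sections \ref{sec:lemmas} to \ref{sec:modules} assume the
following.

\begin{Setup}
\label{set:main}
The ring $A$ is right noetherian, the ring $B$ is left noetherian, and
$I$ is a complex of $(B,A)$-bimodules, concentrated in $d+1$ consecutive
degrees, such that:
\begin{enumerate}
  \item each $I^j$ is injective over $B$ and over $A^{\op}$;
  \item $\HH(I)$ is finitely generated over $B$ and over $A^{\op}$;
  \item right multiplication gives a quasi-isomorphism
        $A \to \Hom_B(I,I)$.
\end{enumerate}
\end{Setup}

If $A$ is commutative noetherian with a dualizing complex, take $B=A$ and
let $I$ be a bounded injective resolution of that complex.  Section
\ref{sec:noncomm} checks the non-commutative case.

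\begin{Definition}
Choose an injective resolution $A \to J$ of $A$ as a right module.  Put
\[
  L = J \oplus I \qquad\mbox{and}\qquad h(X) = \HH(L \otimes X).
\]
Thus $L$ is a bounded below complex of injective right modules, and
$\HH(L)$ is finitely generated.
\end{Definition}

\begin{Remark}
I use the following textbook facts; see \cite{EJ,Lam,W}.
\begin{itemize}
  \item[(a)] Since $A$ is right noetherian, products of flat modules are
  flat, and $Y^+$ is flat for each injective right module $Y$.  Tensoring
  with a finitely generated right module commutes with products.

  \item[(b)] Flat modules are filtered colimits of finitely generated
  free modules.  Since $B$ is left noetherian, filtered colimits of
  injective $B$-modules are injective.

  \item[(c)] Over a noetherian ring, a complex with finitely generated
  total cohomology receives a quasi-isomorphism from a bounded above
  complex of finitely generated free modules.

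  \item[(d)] A finite complex of complexes
  $0 \to Y_m \to \cdots \to Y_0 \to 0$ has exact total complex if it is
  an exact sequence, and also if each $Y_j$ is exact.

  \item[(e)] Let $Z$ be an exact complex.  Then $\Hom(Z,Y)$ is exact if
  $Y$ is a bounded complex of injective modules; $\Hom(P,Z)$ is exact if
  $P$ consists of projective modules and $Z$ is bounded above; and
  $Z \otimes F$ is exact if $F$ consists of flat modules and $Z$ is
  bounded below.
\end{itemize}
In (e), the ring is arbitrary and $P$ and $F$ may be unbounded.  Taking
$Z$ to be a mapping cone turns (e) into statements about
quasi-isomorphisms.
\end{Remark}

\section{Two lemmas}
\label{sec:lemmas}

\begin{Lemma}
\label{lem:test}
\leavevmode
\begin{enumerate}
  \item Every flat module has projective dimension at most $d$.
  \item A complex $T$ of projective modules is totally acyclic if and
        only if $h(T)=0$.
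\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F$ be a flat module.  By (b), $I \otimes F$ is a bounded complex of
injective $B$-modules.  Choose $U \to I$ over $B$ as in (c), and consider
the commutative diagram
\[
\begin{CD}
  F @>{\simeq}>> \Hom_B(I,I) \otimes F @>>> \Hom_B(I,I \otimes F) \\
  @. @V{\simeq}VV @VV{\simeq}V \\
  {} @. \Hom_B(U,I) \otimes F @>{\cong}>> \Hom_B(U,I \otimes F).
\end{CD}
\]
The three quasi-isomorphisms come from setup \ref{set:main}(iii), fact
(e), and the flatness of $F$.  The bottom map is bijective since each
$U^j$ is finitely generated free and $I$ is bounded.  So the top row,
which is the $A$-linear map $x \mapsto (y \mapsto y \otimes x)$, is a
quasi-isomorphism of bounded complexes.  By (e) and adjunction, every
complex $P$ of projective modules therefore satisfies
\begin{equation}
\label{equ:formula}
  \Hom(P,F) \simeq \Hom_B(I \otimes P, I \otimes F).
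\end{equation}

(i) Let $P$ be a projective resolution of a flat module $F'$.  Then
$I \otimes P \to I \otimes F'$ is a quasi-isomorphism by flatness and
(d), so \eqref{equ:formula} and (e) give
\[
  \Ext^{d+1}(F',F) \cong \HH^{d+1}\Hom_B(I \otimes F',I \otimes F) = 0,
\]
the last complex being zero above degree $d$.  Take for $F$ the syzygy
$\Omega^{d+1}F'$, which is flat.  Then
$\Ext^1(\Omega^dF',\Omega^{d+1}F')=0$, so $\Omega^dF'$ is a summand of
$P^{-d}$ and is projective.

(ii) By (e), $h(T) \cong \HH(T) \oplus \HH(I \otimes T)$.  If this is
zero, then $T$ is exact, and $\Hom(T,F)$ is exact for every flat $F$ by
\eqref{equ:formula} and (e).

Conversely, let $T$ be totally acyclic.  By induction on projective
dimension and (i), $\Hom(T,F)$ is exact for every flat $F$.  As $I^+$ is
a bounded complex of flat modules, (d) shows that
$\Hom(T,I^+) \cong (I \otimes T)^+$ is exact.  Hence $I \otimes T$ is
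exact and $h(T)=0$.
\end{proof}

\begin{Lemma}
\label{lem:products}
If the $X_n$ are complexes of flat modules, then the canonical map
$h(\prod X_n) \to \prod h(X_n)$ is bijective.
\end{Lemma}

\begin{proof}
Choose $U \to L$ as in (c), and choose $a$ with $L^j=0$ for $j<a$.  The
map factors through the truncation
\[
  N = \bigl(0 \to \Coker(U^{a-1} \to U^a) \to U^{a+1} \to \cdots\bigr),
\]
and $N \to L$ is a quasi-isomorphism of bounded below complexes.  By (e),
$h \cong \HH(N \otimes -)$ on complexes of flat modules, and by (a) these
include $\prod X_n$.  Finally, $N \otimes -$ commutes with products
because $N$ is a bounded complex of finitely generated modules.
\end{proof}

\section{Complexes}
\label{sec:complexes}

For a chain map $u : X \to W$, let $\Fib(u)$ be the shifted mapping cone
\[
  \Fib(u)^i = X^i \oplus W^{i-1}, \qquad
  \partial(x,w) = (\partial x,\, ux - \partial w).
\]
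The formula for $\partial$ shows that a chain map $f : T \to X$ factors
through the projection $\Fib(u) \to X$ precisely when $uf$ is null
homotopic.  Here and below, factorizations are equalities of chain maps.

The next proposition is the heart of the proof.

\begin{Proposition}
\label{pro:tower}
Let $X$ be a complex of flat modules.  There is a chain map $F \to X$,
where $F$ is a complex of flat modules with $h(F)=0$, through which every
chain map $T \to X$ with $h(T)=0$ factors.
\end{Proposition}

\begin{proof}
The complex $C = L^+$ consists of flat modules by (a).  Adjunction gives
an isomorphism, natural in the complex $Y$,
\begin{equation}
\label{equ:duality}
  [Y,\Sigma^iC] \cong \bigl(\HH^{-i}(L \otimes Y)\bigr)^+.
\end{equation}

Put $X_0 = X$.  Given $X_n$, let
\[
  u_n : X_n \longrightarrow W_n = \prod_{(i,\varphi)} \Sigma^iC
\]
have as its components all chain maps $\varphi : X_n \to \Sigma^iC$, for
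all $i \in \mathbb{Z}$.  Put $X_{n+1} = \Fib(u_n)$, with projection
$p_n : X_{n+1} \to X_n$.  By (a), each $X_n$ consists of flat modules.

Since $u_np_n$ is null homotopic, so is each $\varphi p_n$.  By
\eqref{equ:duality} this says that $h(p_n)$ has zero character dual, so
$h(p_n)=0$.  Now let
\[
  \sigma : \prod X_n \longrightarrow \prod X_n, \qquad
  \sigma(x_0,x_1,\ldots) = (p_0x_1,p_1x_2,\ldots),
\]
and put $F = \Fib(1-\sigma)$.  This is again a complex of flat modules.
Lemma \ref{lem:products} gives $h(\sigma)=0$, so $h(1-\sigma)$ is the
identity, and the long exact sequence gives $h(F)=0$.  The required map
is $F \to \prod X_n \to X_0$.

Indeed, let $f_0 : T \to X_0$ be a chain map with $h(T)=0$.  By
\eqref{equ:duality}, $[T,W_n]=0$ for all $n$.  So there are successive
chain maps $f_{n+1} : T \to X_{n+1}$ with $p_nf_{n+1}=f_n$.  The map
$(f_n) : T \to \prod X_n$ is annihilated by $1-\sigma$, and hence factors
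through $F$.
\end{proof}

It remains to pass from flat modules to projective ones.

\begin{Lemma}
\label{lem:resolve}
Let $F$ be a complex of flat modules.  There is a chain map $e : E \to F$
from a complex of projective modules such that $h(e)$ is bijective and
every chain map from a complex of projective modules to $F$ factors
through $e$.
\end{Lemma}

\begin{proof}
Every complex is a quotient of a direct sum of shifts of
$0 \to A \xrightarrow{1} A \to 0$.  Using this $d$ times, and then lemma
\ref{lem:test}(i), gives an exact sequence
\[
  0 \to Q_d \to \cdots \to Q_0 \to F \to 0
\]
where the $Q_j$ are complexes of projective modules.  Let $E$ be the
total complex of $Q_d \to \cdots \to Q_0$ and let $e : E \to F$ be the
induced surjection.

The sequence stays exact under $L \otimes -$, because $F$ consists of
flat modules, and under $\Hom(T,-)$ for any complex $T$ of projective
modules.  Both functors commute with finite totalization, so
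$L \otimes e$ and $\Hom(T,e)$ are quasi-isomorphisms by (d).  Moreover,
$\Hom(T,e)$ is surjective.  A surjective quasi-isomorphism is surjective
on cycles, and the cycles of degree $0$ in $\Hom(T,F)$ are the chain maps
$T \to F$.
\end{proof}

\section{Modules}
\label{sec:modules}

\begin{Theorem}
\label{thm:main}
Under setup \ref{set:main}, every module has a Gorenstein projective
precover.  In particular, this is so over every commutative noetherian
ring with a dualizing complex.
\end{Theorem}

\begin{proof}
Let $P$ be a projective resolution of a module $M$.  Proposition
\ref{pro:tower} and lemma \ref{lem:resolve} provide chain maps
\[
  E \longrightarrow F \longrightarrow P,
\]
where $E$ consists of projective modules and $h(E)=0$.  By lemma
\ref{lem:test}(ii), $E$ is totally acyclic, and every chain map from a
totally acyclic complex to $P$ lifts first to $F$ and then to $E$.
Passing to cokernels gives a homomorphism from a Gorenstein projective
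module,
\[
  g : \Coker(E^{-1} \to E^0) \longrightarrow \Coker(P^{-1} \to P^0) = M.
\]

Let $g' : \Coker(T^{-1} \to T^0) \to M$ be any homomorphism with $T$
totally acyclic.  By the comparison theorem for projective resolutions,
$g'$ is induced by a chain map $T \to P$, which is zero in positive
degrees.  This chain map factors through $E \to P$.  On cokernels, the
factorization shows that $g'$ factors through $g$.
\end{proof}

\section{Non-commutative algebras}
\label{sec:noncomm}

Since left and right were kept apart above, only the setup needs to be
checked.  The following notion of dualizing complex is that of Yekutieli
and Zhang \cite{YZ}.

\begin{Setup}
\label{set:noncomm}
Over a field $k$, let $A$ be a right noetherian algebra and $B$ a left
noetherian algebra.  Let $D$ be a complex of $B \otimes_k A^{\op}$-modules
which has finitely generated total cohomology and finite injective
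dimension over each of $B$ and $A^{\op}$.  Assume that the canonical
morphisms $A \to \RHom_B(D,D)$ and $B \to \RHom_{A^{\op}}(D,D)$ are
isomorphisms.
\end{Setup}

\begin{Theorem}
\label{thm:noncomm}
Under setup \ref{set:noncomm}, every left $A$-module has a Gorenstein
projective precover.
\end{Theorem}

\begin{proof}
Take a bounded below injective resolution $K$ of $D$ over
$B \otimes_k A^{\op}$.  This algebra is free over $B$ and over $A^{\op}$,
so the terms of $K$ are injective over both rings.  For $m$ large, the
same is true of $\Ker(K^m \to K^{m+1})$, because the two injective
dimensions of $D$ are finite.  For such an $m$, the truncation
\[
  I = \bigl(\cdots \to K^{m-1} \to \Ker(K^m \to K^{m+1}) \to 0\bigr)
\]
is quasi-isomorphic to $D$ and satisfies setup \ref{set:main}.  So
theorem \ref{thm:main} applies.
\end{proof}

This contains \cite[thm.\ 4.4]{J}, where $A$ is also assumed to be left
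coherent.

\begin{thebibliography}{99}

\bibitem{ADH} J.~Asadollahi, T.~Dehghanpour, and R.~Hafezi, \emph{On the
existence of Gorenstein projective precovers}, Rend. Sem. Mat. Univ.
Padova \textbf{136} (2016), 257--264.

\bibitem{AF} L.~L.~Avramov and H.-B.~Foxby, \emph{Ring homomorphisms and
finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{75}
(1997), 241--270.

\bibitem{BGH} D.~Bravo, J.~Gillespie, and M.~Hovey, \emph{The stable
module category of a general ring}, arXiv:1405.5768.

\bibitem{EJ} E.~E.~Enochs and O.~M.~G.~Jenda, \emph{Relative homological
algebra}, de Gruyter, Berlin, 2000.

\bibitem{EIO} S.~Estrada, A.~Iacob, and S.~Odaba\c{s}\i,
\emph{Gorenstein flat and projective (pre)covers}, arXiv:1508.04173.

\bibitem{EIY} S.~Estrada, A.~Iacob, and K.~Yeomans, \emph{Gorenstein
projective precovers}, arXiv:1601.02169.

\bibitem{Jfd} P.~J\o rgensen, \emph{Finite flat and projective
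dimension}, arXiv:math/0312087.

\bibitem{J} P.~J\o rgensen, \emph{The Gorenstein projective modules are
precovering}, arXiv:math/0312263.

\bibitem{Lam} T.~Y.~Lam, \emph{Lectures on modules and rings}, Springer,
New York, 1999.

\bibitem{M} G.~C.~Modoi, \emph{The dual of the homotopy category of
projective modules satisfies Brown representability}, arXiv:1308.0113.

\bibitem{MS} D.~Murfet and S.~Salarian, \emph{Totally acyclic complexes
over noetherian schemes}, Adv. Math. \textbf{226} (2011), 1096--1133.

\bibitem{N} A.~Neeman, \emph{The Grothendieck duality theorem via
Bousfield's techniques and Brown representability}, J. Amer. Math. Soc.
\textbf{9} (1996), 205--236.

\bibitem{OPS1} S.~Oppermann, C.~Psaroudakis, and T.~Stai, \emph{Change of
rings and singularity categories}, Adv. Math. \textbf{350} (2019),
190--241.

\bibitem{OPS2} S.~Oppermann, C.~Psaroudakis, and T.~Stai, \emph{Partial
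Serre duality and cocompact objects}, arXiv:2104.12498.

\bibitem{SS} J.~\v{S}aroch and J.~\v{S}\v{t}ov\'{\i}\v{c}ek,
\emph{Singular compactness and definability for $\Sigma$-cotorsion and
Gorenstein modules}, Selecta Math. (N.S.) \textbf{26} (2020), no.~23.

\bibitem{W} C.~A.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, Cambridge, 1994.

\bibitem{YZ} A.~Yekutieli and J.~J.~Zhang, \emph{Rings with Auslander
dualizing complexes}, J. Algebra \textbf{213} (1999), 1--51.

\end{thebibliography}

\end{document}
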